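\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\def\s{\sigma}
\def\d{\delta}
\def\n{\nabla}
\def\p{\partial}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\en{\mathrm{e}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[The modulated monokinetic limit]{A short proof of the modulated monokinetic limit for alignment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chertock, Shvydkoy and Teolis identified, under a non-oscillation condition, the velocity profile with which the kinetic Cucker-Smale model concentrates in the monokinetic limit. It is a Gaussian in the Fokker-Planck scheme, and it solves a transport equation in the Vlasov scheme. We give short self-contained proofs of their theorems, with better rates. The Gaussian limit follows from one relative entropy inequality applied twice, and the Vlasov limit from a direct comparison of characteristics.
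\end{abstract}

\maketitle

\section{Introduction}

A flock that has a single velocity at each point is described by the pressureless Euler-alignment system
\begin{equation}\label{e:EAS}
\p_t\rho+\n\cdot(\rho u)=0,\qquad \p_tu+u\cdot\n u=(\rho u)_\phi-\rho_\phi u .
\end{equation}
The density $\rho$ and the velocity $u$ are defined on the torus $\O=(\R/2\pi\Z)^n$, the kernel $\phi$ is smooth and even, and $h_\phi=h*\phi$. This is the macroscopic form of the agent model of Cucker and Smale \cite{CS}, whose kinetic form was derived in \cite{HT,HL}. One way to pass from the kinetic level to the macroscopic one is to add a stiff relaxation term:
\begin{equation}\label{e:kin}
\p_tf^\e+v\cdot\n_xf^\e+\n_v\cdot(F^\e(v)f^\e)=\frac1\e\n_v\cdot\big(\s\n_vf^\e+(v-b)f^\e\big),
\qquad F^\e(v)=(\rho^\e u^\e)_\phi-\rho^\e_\phi v .
\end{equation}
Here $\rho^\e=\int f^\e\dd v$ and $\rho^\e u^\e=\int vf^\e\dd v$, and $b$ is either $u^\e$ or a mollification $u^\e_\d$ of it.

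When the noise $\s>0$ is fixed and $\e\to0$, solutions approach a local Maxwellian
\[
\mu_{\rho,u,\s}=\rho\,(2\pi\s)^{-n/2}e^{-|v-u|^2/2\s},
\]
and the limiting system acquires the pressure $\s\rho$; see \cite{BV,KMT,S-hypo,S-EA} and, for nonlinear alignment, the recent paper \cite{ST}. When $\s=0$ they approach the monokinetic measure $f=\rho\,\d_0(v-u)$, where $(\rho,u)$ solves \eqref{e:EAS}; see \cite{KV,FK,CCJ,S-EA}.

Convergence to a Dirac mass leaves open the shape of $f^\e$ on the scale $\omega$ at which it concentrates. Velocity rescalings that expose this shape were developed for numerical purposes in \cite{RT,CTY}, and Gaussian concentration profiles were found for a neural network model in \cite{BF}. Chertock, Shvydkoy and Teolis \cite{CST} had the idea of centering the profile at an auxiliary field $m^\e$, the modulated velocity:
\begin{equation}\label{e:mod}
\boxed{\begin{aligned}
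&g^\e(t,x,\xi)=\omega^nf^\e(t,x,m^\e+\omega\xi),\\
&\p_tm^\e+m^\e\cdot\n m^\e=F^\e(m^\e)+\frac1\e(b-m^\e),\qquad m^\e_0=u_0 .
\end{aligned}}
\end{equation}
Their main result \cite[Theorem 2.3]{CST} concerns the joint limit $\e,\s\to0$ with $\omega=\sqrt\s$. It states that if $u^\e$ stays bounded in $W^{2,\infty}$, then the entropy of $g^\e$ relative to $\mu_{\rho,0,1}$ is $O(\s\log\frac1\s+\e)$. It rests on a quantitative monokinetic limit \cite[Theorem 2.2]{CST}, and it has a companion for $\s=0$ \cite[Theorem 3.2]{CST}.

The purpose of this note is to give simpler proofs of all three theorems. In \cite{CST} the Fokker-Planck scheme is treated in two stages. The first splits a hybrid energy into kinetic and macroscopic parts. It needs a priori bounds on the energy and on $f|\log f|$, several estimates imported from \cite{S-EA}, and a stochastic coupling. The second uses the equation for $g^\e$, a moment bound, and the logarithmic Sobolev inequality.

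We replace both stages with one computation, Lemma~\ref{l:key}, for the entropy of $f^\e$ relative to an arbitrary Maxwellian of temperature $\s$. The monokinetic limit, Theorem~\ref{t:limit}, is the case of a Maxwellian with constant density. The main result, Theorem~\ref{t:main}, takes two further choices:
\[
\mu_{\rho,u,\s}\ \text{ gives }\ \|u^\e-u\|_{L^2(\rho^\e)}\lesssim\s+\e,
\qquad\text{and then}\qquad
\mu_{\rho,m^\e,\s}\ \text{ gives }\ \cH(g^\e|\mu_{\rho,0,1})\lesssim\s+\e .
\]
The first bound is essentially the square of the one in \cite{CST}. The gain comes from treating the missing pressure as a force of size $\s$, which costs only $\s^2$ in the entropy estimate.

For the Vlasov scheme, Theorem~\ref{t:vlasov}, we observe that the stiff force has time integral $O(\e)$ along each characteristic. Kinetic and fluid trajectories can then be compared directly. Neither a previously known hydrodynamic limit nor the order-of-contact hypothesis of \cite{CST} is needed.

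The tools are standard. The relative entropy method for hydrodynamic limits goes back to Yau \cite{Y}. At fixed $\s$, the stress is controlled by the Fisher information in \cite{KMT}, and the full kinetic relative entropy is used in \cite{S-hypo,S-EA,ST}; see also \cite{CJ}. Lemma~\ref{l:key} is a version of those computations that keeps track of $\s$ and leaves the reference state free. Control of $W_2(\rho^\e,\rho)$ by the velocity error is the idea of Figalli and Kang \cite{FK}, and the comparison of trajectories is Dobrushin's \cite{D}. The bound on $m^\e$ in Lemma~\ref{l:m} condenses an argument of \cite{CST}.

Two points of comparison deserve mention. First, one step in \cite{CST} bounds $\int\rho^\e\log(\rho^\e/\rho)$ by $W_1^2(\rho^\e,\rho)$ on the grounds that the densities are uniformly positive and Lipschitz. These properties give only the first power of $W_1$: for constant $\rho$ and $\rho^\e=\rho(1+\frac1{2k}\sin kx_1)$, the entropy and $W_1$ are both of order $k^{-2}$. Our proof avoids this step. Second, we impose the moment condition \eqref{e:theta} on the mollifier. It follows from the approximation property on which \cite{CST} relies, and the monokinetic estimate can fail without it; see Remark~\ref{r:psi}.

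\subsection{Notation}
All densities have unit mass, $0<\e,\d\le1$ and $\s\le\frac12$. Constants, including those hidden in $\lesssim$, do not depend on $\e,\d,\s$ or $t\in[0,T]$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\rho^\e)$. The relative entropy and the modulated energy are
\[
\cH(f|\mu)=\iint f\log\frac f\mu\dd v\dd x,\qquad \en(f|m)=\frac12\iint|v-m|^2f\dd v\dd x .
\]
By Jensen's inequality, $\cH\ge0$.

The Wasserstein distances are denoted $W_1\le W_2$. Thus $W_1(\mu,\nu)$ is the supremum of $|\int h\dd(\mu-\nu)|$ over $\|\n h\|_\infty\le1$. For momenta we also require $\|h\|_\infty\le\operatorname{diam}\O$. This changes nothing when the total momenta agree, and it keeps the supremum finite when they do not.

The only fact we quote from optimal transport is the Benamou-Brenier inequality. If a weakly continuous curve of probability measures on $\O$ solves $\p_t\nu+\n\cdot(\zeta\nu)=0$, then
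\begin{equation}\label{e:BB}
W_2(\nu_t,\nu_0)\le\int_0^t\|\zeta\|_{L^2(\nu_s)}\dd s .
\end{equation}
See \cite[Theorem 8.3.1]{AGS}, whose proof by mollification applies equally on the torus.

\section{Gaussian profile in the Fokker-Planck scheme}

In this section $(\rho,u)$ is a classical solution of \eqref{e:EAS} on $[0,T]$. As in \cite{CST}, $f^\e$ is a classical solution of \eqref{e:kin}, rapidly decaying in $v$, with
\[
\s>0,\qquad b=u^\e_\d,\qquad f^\e_0=\mu_{\rho_0,u_0,\s}.
\]

\subsection{The mollified velocity}
Let $\psi$ be a smooth, positive, even mollifier, and let $\psi_\d$ be the periodization of $\d^{-n}\psi(\cdot/\d)$. We assume that
\begin{equation}\label{e:theta}
\theta_\d:=\int_{[-\pi,\pi]^n}|z|^2\psi_\d(z)\dd z\lesssim\d .
\end{equation}
For $\psi=c\langle x\rangle^{-n-\alpha}$ this means $\alpha\ge1$. The density-weighted mollification \cite{S-EA} of a field $h$ is
\[
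h_\d=\tilde h*\psi_\d,\qquad \tilde h=\frac{(\rho^\e h)*\psi_\d}{\rho^\e*\psi_\d}.
\]
Since $(h_\d,k)=\int\tilde h\cdot\tilde k\,(\rho^\e*\psi_\d)\dd y$, the form $a(h,k)=(h-h_\d,k)$ is symmetric. Expanding the square shows that
\[
a(h,h)=\iint|h(x)-\tilde h(y)|^2\psi_\d(x-y)\rho^\e(x)\dd x\dd y .
\]
The vector $\tilde h(y)$ is the mean of $h$ for the weight $\psi_\d(\cdot-y)\rho^\e$, so replacing it with $h(y)$ can only increase the integral. Hence $0\le a(h,h)\le\theta_\d\|\n h\|_\infty^2$. With $w=u^\e-u$, the inequalities $a(w+\frac u2,w+\frac u2)\ge0$ and $a(w,w)\ge0$ now give
\begin{equation}\label{e:stiff}
(u^\e_\d-u^\e,w)=-a(u,w)-a(w,w)\le\min\big\{\tfrac14\theta_\d\|\n u\|^2_\infty,\ \|u_\d-u\|\,\|w\|\big\}.
\end{equation}

\subsection{Entropy relative to a Maxwellian}

\begin{lemma}\label{l:key}
Let $r(t,x)>0$ be a probability density and $m(t,x)$ a vector field, both $C^1$, with $\|\n m\|_\infty\lesssim1$. Put $H=\s\cH(f^\e|\mu_{r,m,\s})$ and $w=u^\e-m$. Then
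\begin{gather}
\|w\|^2\le2H,\qquad \en(f^\e|m)\le2H+n\s,\label{e:coer}\\
\dot H\le C(H+\e\s)+(E,w)-\s S,\label{e:key}
\end{gather}
where
\[
E=F^\e(m)-\p_tm-m\cdot\n m+\frac1\e(u^\e_\d-u^\e),\qquad
S=\int_\O\rho^\e\,(\p_t\log r+u^\e\cdot\n\log r+\n\cdot m)\dd x .
\]
\end{lemma}

\begin{proof}
Changing the center, or the temperature, of $\mu=\mu_{r,m,\s}$ gives
\[
H=\s\cH(f^\e|\mu_{r,u^\e,\s})+\tfrac12\|w\|^2=\s\cH(f^\e|\mu_{r,m,2\s})+\tfrac12\en(f^\e|m)-\tfrac{n\s}2\log2 .
\]
Since $\cH\ge0$, this proves \eqref{e:coer}.

Let $D=\p_t+v\cdot\n_x$ and $Q=\s\n_v\log f^\e+v-u^\e$, with $Q=0$ where $f^\e=0$. Then $\int Qf^\e\dd v=0$ and $\s\n_v\log(f^\e/\mu)=Q+w$. Multiply \eqref{e:kin} by $\s\log(f^\e/\mu)$ and integrate by parts:
\[
\dot H=\iint(Q+w)\cdot\Big[F^\e(v)+\frac1\e(u^\e_\d-u^\e)-\frac1\e Q\Big]f^\e-\s\iint f^\e D\log\mu .
\]
In the last term, $\s D\log\mu=\s D\log r+(v-m)\cdot Dm$. Since $(v-m)f^\e=(Q+w)f^\e-\s\n_vf^\e$ and $\n_v\cdot Dm=\n\cdot m$, we have
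\[
\s\iint f^\e D\log\mu=\iint(Q+w)\cdot Dm\,f^\e+\s S .
\]
Define the bounded matrix $B(t,x)$ by $B\xi=\xi\cdot\n m+\rho^\e_\phi\xi$. Combining the two displays and using $\int Qf^\e\dd v=0$, we get
\begin{align*}
\dot H+\s S&=\iint(Q+w)\cdot\Big[E-B(v-m)-\frac1\e Q\Big]f^\e\\
&=(E,w)-(Bw,w)-\iint\Big[\frac1\e|Q|^2+Q\cdot B(v-m)\Big]f^\e .
\end{align*}
The last bracket is at least $-\frac\e4|B(v-m)|^2$. So the right side is at most $(E,w)+C\|w\|^2+C\e\,\en(f^\e|m)$, and \eqref{e:key} follows from \eqref{e:coer}.
\end{proof}

When $m$ is the limiting velocity, the alignment part of $E$ is also controlled by $H$.

\begin{lemma}\label{l:u}
If $m=u$ in Lemma~\ref{l:key}, then $W_2^2(\rho^\e,\rho)\lesssim\int_0^tH\dd s$ and
\begin{equation}\label{e:keyu}
\dot H\le C\Big(H+\int_0^tH\dd s+\e\s\Big)+\frac1\e(u^\e_\d-u^\e,w)-\s S .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $u$, which is bi-Lipschitz uniformly on $[0,T]$. The measure $\nu_t=(\Phi_t^{-1})_\#\rho^\e_t$ solves the continuity equation with velocity $(w\cdot\n\Phi_t^{-1})\circ\Phi_t$. The map $\Phi_t$ sends $\nu_t$ to $\rho^\e_t$ and $\nu_0=\rho_0$ to $\rho_t$. By \eqref{e:BB},
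\[
W_2(\rho^\e_t,\rho_t)\lesssim W_2(\nu_t,\nu_0)\lesssim\int_0^t\|w\|\dd s,
\]
and \eqref{e:coer} gives the first claim. Next, by \eqref{e:EAS},
\[
E-\frac1\e(u^\e_\d-u^\e)=(\rho^\e w)_\phi+\int_\O\phi(x-y)(u(y)-u(x))(\rho^\e-\rho)(y)\dd y .
\]
The right side is bounded pointwise by $C(\|w\|+W_1(\rho^\e,\rho))$. Its inner product with $w$ is therefore at most $C(H+\int_0^tH\dd s)$.
\end{proof}

Whenever we use \eqref{e:keyu}, Gr\"onwall's lemma is applied to $H+\int_0^tH\dd s$.

\subsection{Convergence to the monokinetic solution}

\begin{theorem}\label{t:limit}
Let $f=\rho\,\d_0(v-u)$, with vacuum allowed. On $[0,T]$,
\[
W_2^2(f^\e,f)+\en(f^\e|u)+W_2^2(\rho^\e,\rho)+W_1^2(\rho^\e u^\e,\rho u)\le C\Big(\s+\frac\d\e\Big),
\]
where $C$ depends only on $T$, the limiting solution and the fixed kernels.
\end{theorem}

This implies \cite[Theorem 2.2]{CST}, where the bound is $C(\s\log\frac1\s+\e+\frac\d\e)$.

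\begin{proof}
Take $m=u$ and $r=1/|\O|$. Then $|S|\le\|\n\cdot u\|_\infty$ and $H(0)=\s\int\rho_0\log(|\O|\rho_0)\dd x\lesssim\s$. By \eqref{e:keyu} and the first bound in \eqref{e:stiff}, $H\lesssim\s+\d/\e$. By \eqref{e:coer} and Lemma~\ref{l:u}, the same bound holds for $\|w\|^2$, $\en(f^\e|u)$ and $W^2_2(\rho^\e,\rho)$. Passing through the intermediate measures $\rho^\e\d_0(v-u)$ and $\rho^\e u$, and using that $u$ is Lipschitz, we obtain
\[
W_2^2(f^\e,f)\lesssim\en(f^\e|u)+W_2^2(\rho^\e,\rho),\qquad
W_1(\rho^\e u^\e,\rho u)\lesssim\|w\|+W_1(\rho^\e,\rho).\qedhere
\]
\end{proof}

\subsection{Convergence of the modulated profile}
To apply Lemma~\ref{l:key} with $m=m^\e$ we need a gradient bound. The case $k=2$ of the next lemma is used only in Section~\ref{s:vlasov}. The $W^{k,\infty}$ norm is the largest sup norm of a derivative of order at most $k$.

\begin{lemma}\label{l:m}
Let $k\in\{1,2\}$, and let $\|u_0\|_{W^{k,\infty}}$, $\|b\|_{W^{k,\infty}}$ and $\|u^\e\|_\infty$ be at most $M$ on $[0,T]$. If $\e\le\e_0(M)$, then the solution $m^\e$ of \eqref{e:mod} exists on $[0,T]$ and $\|m^\e\|_{W^{k,\infty}}\le M+1$.
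\end{lemma}

\begin{proof}
By mollification we may assume that the data are smooth in $x$. The method of characteristics gives a solution for as long as its $W^{1,\infty}$ norm stays bounded. While $\|m^\e\|_{W^{k,\infty}}\le M+1$, differentiating \eqref{e:mod} gives
\[
\Big|\Big(\p_t+m^\e\cdot\n+\frac1\e\Big)\p^\beta m^\e\Big|\le\frac M\e+C(M),\qquad|\beta|\le k,
\]
because derivatives of the convolutions fall on $\phi$. Integration along characteristics yields $|\p^\beta m^\e|\le M+\e C(M)$. So the value $M+1$ is never reached if $\e C(M)<1$.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{t:main}
Let $(\rho,u)$ be smooth with $\rho>0$ on $[0,T]$, let $\d=\e^2$, and suppose that
\begin{equation}\label{e:nonosc}
\|u^\e\|_{W^{2,\infty}}\lesssim1 .
\end{equation}
Then for small $\e$ the profile $g^\e$ in \eqref{e:mod}, with $\omega=\sqrt\s$, is defined on $[0,T]$ and satisfies
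\[
\cH(g^\e|\mu_{\rho,0,1})\lesssim\s+\e .
\]
\end{theorem}

This is \cite[Theorem 2.3]{CST} without the logarithm. No relation between $\s$ and $\e$ is assumed. As in \cite{CST}, $\e$ is taken small so that $\n m^\e$ does not blow up.

\begin{proof}
We first record the consequences of \eqref{e:nonosc}. The equation $(\p_t+u^\e\cdot\n)\log\rho^\e=-\n\cdot u^\e$ shows that $\log\rho^\e$ is bounded in $W^{1,\infty}$. Then so is $u^\e_\d$, by the quotient rule, and so is $m^\e$, by Lemma~\ref{l:m}. Also,
\[
\rho^\e(x-z)\big(u(x-z)-u(x)\big)=-\rho^\e(x)\,z\cdot\n u(x)+O(|z|^2).
\]
The linear term integrates to zero against the even kernel $\psi_\d(z)$, so $|\tilde u-u|\lesssim\theta_\d$. In the same way $|u*\psi_\d-u|\lesssim\theta_\d$. Hence
\begin{equation}\label{e:approx}
\|u_\d-u\|_\infty\lesssim\theta_\d\lesssim\e^2 .
\end{equation}

From now on $r=\rho$. Since $\p_t\log\rho=-u\cdot\n\log\rho-\n\cdot u$, an integration by parts gives, for any $m$,
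\begin{equation}\label{e:S}
S=(u^\e-u,\n\log\rho)-(m-u,\n\log\rho^\e),\qquad\text{so}\qquad|S|\lesssim\|u^\e-u\|+\|w\| .
\end{equation}
For both choices of $m$ below, $m(0)=u_0$ and therefore $H(0)=0$.

\emph{First take $m=u$.} By \eqref{e:keyu}, the second bound in \eqref{e:stiff}, \eqref{e:approx} and \eqref{e:S},
\[
\dot H\lesssim H+\int_0^tH\dd s+\e\s+(\e+\s)\|w\|\lesssim H+\int_0^tH\dd s+(\s+\e)^2 .
\]
Thus $H\lesssim(\s+\e)^2$, and \eqref{e:coer} gives
\begin{equation}\label{e:sharp}
\|u^\e-u\|\lesssim\s+\e .
\end{equation}

\emph{Now take $m=m^\e$.} Equation \eqref{e:mod} says exactly that $E=-w/\e$, so $(E,w)\le0$. By \eqref{e:key}, \eqref{e:S} and \eqref{e:sharp},
\[
\dot H\lesssim H+\s(\s+\e)+\s\|w\|\lesssim H+\s(\s+\e).
\]
Thus $H\lesssim\s(\s+\e)$. The substitution $v=m^\e+\sqrt\s\,\xi$ shows that $H=\s\cH(g^\e|\mu_{\rho,0,1})$, which completes the proof.
\end{proof}

\begin{remark}
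Suppose that $(\rho,u)$ is smooth with $\rho>0$, but drop \eqref{e:nonosc}. For $(r,m)=(\rho,u)$ we still have $S=(w,\n\log\rho)$. So \eqref{e:keyu} and the first bound in \eqref{e:stiff} give
\[
\cH(f^\e|\mu_{\rho,u^\e,\s})\le\cH(f^\e|\mu_{\rho,u,\s})\lesssim\s+\e+\frac{\theta_\d}{\e\s}.
\]
If $\psi$ has a finite second moment, $\d=\e^2$ and $\s\ge\e^2$, the right side is $O(\s+\e)$. In this range the profile centered at $u$ or at $u^\e$ converges to the Gaussian with no non-oscillation assumption.
\end{remark}

\begin{remark}\label{r:psi}
The proofs in \cite{CST} use the property $\|h_\d-h\|\lesssim\d\|\n h\|_\infty$ for arbitrary densities, and this implies \eqref{e:theta}. Indeed, for a constant density and $h=\sin x_i$ one has $h_\d=\lambda_i^2h$ with $\lambda_i=\int\psi_\d\cos z_i\dd z$, and $\sum_i(1-\lambda_i^2)$ is comparable to $\theta_\d$ for small $\d$.

The kernels $c\langle x\rangle^{-n-\alpha}$ with $\alpha<1$, which \cite{CST} also lists, lack this property, and the conclusion of \cite[Theorem 2.2]{CST} fails for them. Take $n=2$, $\phi=0$, and the steady solution with constant $\rho$ and $u=(\sin x_2,0)$. Then $M=\int f^\e\dd v_1$ is a steady Maxwellian, and $j=\int v_1f^\e\dd v_1$ solves the linear equation
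\[
\e(\p_tj+v_2\p_{x_2}j)=\p_{v_2}(\s\p_{v_2}j+v_2j)-j+(u^\e_\d)_1M .
\]
Only the modes $e^{\pm ix_2}$ are present, so $u^\e_\d=\lambda_2^2u^\e$. Integrating the equation for $|j|$ gives $\|j\|_{L^1}\le e^{-(1-\lambda_2^2)t/\e}$, where $1-\lambda_2^2\gtrsim\d^\alpha$. With $\e=\d^{(1+\alpha)/2}\to0$ we get $\rho^\e u^\e\to0\ne\rho u$ for $t>0$, although $\d/\e\to0$.
\end{remark}

\section{Transported profile in the Vlasov scheme}\label{s:vlasov}

Now let $f^\e$ solve \eqref{e:kin} with
\[
\s=0,\qquad b=u^\e,\qquad f^\e_0(x,v)=\e^{-n}g_0\Big(x,\frac{v-u_0(x)}\e\Big),
\]
where $g_0\ge0$ is smooth, compactly supported, and $\int g_0\dd\xi=\rho_0$. Define $m^\e$ and $g^\e$ by \eqref{e:mod} with $\omega=\e e^{-t/\e}$. The limiting profile found in \cite{CST} is the solution of
\begin{equation}\label{e:g}
\boxed{\ \p_tg+\n_x\cdot(ug)=\n_\xi\cdot\big((\xi\cdot\n u+\rho_\phi\xi)g\big),\qquad g(0)=g_0 .\ }
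\end{equation}

\begin{theorem}\label{t:vlasov}
Let $(\rho,u,g)$ be a smooth solution of \eqref{e:EAS} and \eqref{e:g} on $[0,T]$, and suppose that $\|\n u^\e\|_\infty+\|\n^2u^\e\|_\infty\lesssim1$. Then for small $\e$, on $[0,T]$,
\begin{gather}
\|m^\e\|_{W^{2,\infty}}+\|g^\e\|_{W^{1,\infty}}\lesssim1,\label{e:V1}\\
W_1(\rho^\e,\rho)+W_1(\rho^\e u^\e,\rho u)+W_1(\rho^\e m^\e,\rho u)\lesssim\e,\label{e:V2}\\
W_1(g^\e,g)\le W_2(g^\e,g)\lesssim\sqrt\e .\label{e:V3}
\end{gather}
\end{theorem}

In \cite[Theorem 3.2]{CST} it is also assumed that $|\n_xg_0|\lesssim g_0^\gamma$ for some $\gamma\in(0,1)$. The rates obtained there in place of \eqref{e:V2} and \eqref{e:V3} are $\sqrt\e$ and $\e^{\gamma/4}$.

\begin{proof}
The mean $\int\rho^\e u^\e\dd x$ is conserved and $\n u^\e$ is bounded, so $u^\e$ is bounded. Lemma~\ref{l:m} then gives the bound on $m^\e$.

For a label $\ell=(x,\xi)$, let $(X^\e,V^\e)$ be the characteristic of \eqref{e:kin} that starts at $(x,u_0(x)+\e\xi)$:
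\[
\dot X^\e=V^\e,\qquad\dot V^\e=F^\e(V^\e)+\frac1\e\big(u^\e(X^\e)-V^\e\big).
\]
Write $V^\e=m^\e(X^\e)+\omega\Sigma^\e$. By \eqref{e:mod} and $\dot\omega=-\omega/\e$,
\begin{equation}\label{e:char}
\dot X^\e=m^\e(X^\e)+\omega\Sigma^\e,\qquad
\dot\Sigma^\e=-\Sigma^\e\cdot\n m^\e(X^\e)-\rho^\e_\phi(X^\e)\Sigma^\e .
\end{equation}
This flow starts at $\ell$ and pushes $g_0$ to $g^\e$. It is uniformly bi-Lipschitz on bounded sets, and its vector field has divergence $-n\rho^\e_\phi$. Hence $g^\e(t,X^\e,\Sigma^\e)=g_0\exp\big(n\int_0^t\rho^\e_\phi(X^\e)\dd s\big)$, and \eqref{e:V1} follows.

From now on labels lie in $G=\{g_0>0\}$. By \eqref{e:char}, $|\Sigma^\e|\le R$ on $G$ for some constant $R$. Thus all velocities present at a point lie within $R\omega$ of $m^\e$, and so does their mean $u^\e$. Therefore
\begin{equation}\label{e:impulse}
\int_0^T\frac1\e|u^\e(X^\e)-V^\e|\dd t\le2R\int_0^Te^{-t/\e}\dd t\le2R\e .
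\end{equation}

Let $(X,\Sigma)$ be the characteristic of \eqref{e:g} that starts at $\ell$, and let $V=u(X)=\dot X$. With primes denoting evaluation at $\ell'$, \eqref{e:EAS} reads
\[
\dot V=\int_G\phi(X-X')(V'-V)\,g_0'\dd\ell' .
\]
The force $F^\e(V^\e)$ is the same expression in $(X^\e,V^\e)$. Put $d(t)=\sup_G(|X^\e-X|+|V^\e-V|)$, with trajectories lifted to $\R^n$. Since $V$ is bounded and $d(0)\le R\e$, \eqref{e:impulse} gives $d(t)\lesssim\e+\int_0^td(s)\dd s$. So $d\lesssim\e$.

The measures $\rho^\e$, $\rho^\e u^\e$ and $\rho^\e m^\e$ are the images under $X^\e$ of $g_0$, $V^\e g_0$ and $(V^\e-\omega\Sigma^\e)g_0$. Likewise $\rho$ and $\rho u$ are the images under $X$ of $g_0$ and $Vg_0$. This proves \eqref{e:V2}.

It remains to compare $\Sigma^\e$ with $\Sigma$. The field $z=m^\e-u$ satisfies
\[
|z(X)|\le|m^\e(X)-m^\e(X^\e)|+\omega|\Sigma^\e|+|V^\e-V|\lesssim\e,
\]
that is, $|z|\lesssim\e$ on $\{\rho>0\}$. Elsewhere both $\rho$ and $\n\rho$ vanish, because $\rho\ge0$. As $z$ is bounded in $W^{2,\infty}$,
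\[
\int_G|\n z(X)|^2g_0\dd\ell=\int_\O\rho|\n z|^2\dd x=-\int_\O z\cdot(\rho\Delta z+\n\rho\cdot\n z)\dd x\lesssim\e .
\]
We have $\dot\Sigma=-\Sigma\cdot\n u(X)-\rho_\phi(X)\Sigma$. By \eqref{e:V1} and $d\lesssim\e$, the coefficients here differ from those in \eqref{e:char} by at most $|\n z(X)|+C\e$. Gr\"onwall's lemma gives
\[
|\Sigma^\e-\Sigma|\lesssim\e+\int_0^t|\n z(X)|\dd s .
\]
Consequently $W_2^2(g^\e,g)\le\int_G(|X^\e-X|^2+|\Sigma^\e-\Sigma|^2)g_0\dd\ell\lesssim\e$, which is \eqref{e:V3}.
\end{proof}

\begin{remark}
The same proof works on $\R^n$ if $u^\e$ is uniformly bounded and $\phi$, $u$ are bounded together with their derivatives. Momenta are then tested against bounded Lipschitz functions.
\end{remark}

\end{document}
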